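\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title[Global dynamics of large solutions to (CNS)]
{A short proof of the global dynamics of large solutions to the 3D compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Huang and Wang proved that a global smooth solution of the compressible Navier-Stokes equations in $\R^3$ with uniformly H\"older density stays away from vacuum, remains bounded in $H^2$, and converges to equilibrium at the rate of the heat equation. We give a short proof of this theorem, based on three points.

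\smallskip
\noindent$\bullet$ The lower bound and all derivative estimates for the density come from the damped transport equation for $\log\rho$. No combined Lyapunov functional is needed.

\noindent$\bullet$ The optimal rate follows from Duhamel's formula and one application of Gronwall's lemma, without smallness or iteration on the rate.

\noindent$\bullet$ The same two tools bound $\na u$ in $L^1(0,\infty;L^\infty)$, without the well-posedness theory in critical spaces.
\end{abstract}

\maketitle

\section{Introduction}
We study the long-time behavior of large solutions to the barotropic Navier-Stokes system in $\R^3$,
$$
\left\{\begin{array}{l}
\pa_t\rho+\dv(\rho u)=0,\\[0.5ex]
\pa_t(\rho u)+\dv(\rho u\otimes u)-\cL u+\na\rho^\gamma=0,\\[0.5ex]
(\rho,u)\to(1,0)\quad\hbox{as }|x|\to\infty.
\end{array}\right.\leqno(CNS)
$$
The unknowns are the density $\rho$ and the velocity $u$, and $\cL=\mu\Delta+(\lambda+\mu)\na\dv$. The constants satisfy $\gamma\ge1$, $\mu>0$ and $\nu:=\lambda+2\mu>0$.

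\subsection{Short review of earlier work}
\subsubsection{Solutions near the equilibrium}
Global solutions for small $H^3$ data go back to Matsumura and Nishida \cite{MN}. When the data also lie in $L^p$, such solutions decay in $L^2$ like $(1+t)^{-\beta(p)}$, where
$$\beta(p)=\tfrac34\big(\tfrac2p-1\big).$$
This is usually proved by combining energy estimates with the linearized semigroup; see for instance \cite{DUYZ}. The small-data theory in critical Besov spaces is due to Danchin \cite{Dan} and was extended in \cite{CD,CMZ}.

\subsubsection{Solutions with bounded density}
Hoff \cite{Hoff} showed how to estimate the velocity through its material derivative and the effective viscous flux, using no derivative of the density. His estimates underlie the blow-up criterion of Sun, Wang and Zhang \cite{SWZ} and the small-energy theory of Huang, Li and Xin \cite{HLX}.

\subsubsection{Global dynamics of large solutions}
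He, Huang and Wang \cite[Theorem 1.1]{HHW} obtained the rate $\beta(p)$ without smallness, assuming $\lambda<2\mu$ and a uniform H\"older bound on $\rho$. This theorem, on which their stability result rests, is our subject. The later papers on this problem in $\R^3$ that we know of either start from the theorem \cite{GWY} or follow its proof \cite{HHW2}. On the torus, where Poincar\'e's inequality is available, exponential convergence was proved by Zhang and Zi \cite{ZZ} for the full system and by Wu, Yao and Zhang \cite{WYZ} for (CNS).

\subsection{Main idea and strategy}
The proof in \cite{HHW} assembles, in three stages, a Lyapunov functional with six weighted parts. It then estimates the low frequencies of $(\rho-1,\rho u)$ and applies Fourier splitting three times, improving the rate at each pass. The lower bound on $\rho$ comes from a limit as $t\to\infty$. The Lipschitz bound on $u$ is taken from the global existence theorems of \cite{CD,CMZ}.

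We keep Hoff's velocity estimates and the damping of $\na\rho$, both of which are used in \cite{HHW}. We arrange them so that each estimate closes before the next one starts. They show that
$$h=\|\na U\|_{L^2}+\|u_t+u\cdot\na u\|_{L^2},\qquad U=(\rho-1,u),$$
is square integrable in time. The main observation is that this can take the place of smallness. The nonlinear terms are bounded in $L^1(\R^3)$ by $Ch\|U\|_{L^2}$, so the low frequencies of $U$ are bounded by
$$C(1+t)^{-\beta(p)}+C\int_0^t(1+t-\tau)^{-\frac34}h(\tau)\|U(\tau)\|_{L^2}\,d\tau .$$
This expression is linear in $\|U\|_{L^2}$ and its kernel is square integrable. The Cauchy--Schwarz and Gronwall inequalities then give the optimal rate in one step. Similarly, the nonlinear terms are bounded in $H^1$ by the dissipation, so they are integrable in time, and the Lipschitz bound becomes a linear estimate.

Several auxiliary devices are borrowed, and all of them are proved below. The large-time argument in Proposition \ref{p:first} goes back to Leray \cite{Leray}; a version for (CNS) on the torus is in \cite{WYZ}. The multiplier $|u|^2u$ is used in \cite{HHW}, following \cite{Hoff,SWZ}, and we handle it by the substitution familiar from work on $L^p$-dissipativity \cite{CM}. Bounds for the density along particle paths appear in \cite{HLX,WYZ}. The linear estimate uses the Fourier energy method of \cite{UKS}, and integrating it in $L^1$ in time is in the spirit of \cite{Dan}.

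\subsection{Function spaces and main result}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, and $\dot H^s$, $\dot B^s_{2,1}$ for the homogeneous Sobolev and Besov spaces \cite{BCD}. The $C^\alpha$ norm is the supremum norm plus the H\"older seminorm $[\,\cdot\,]_\alpha$. Put
$$a=\rho-1,\qquad q=\rho^\gamma-1,\qquad U=(a,u),\qquad \dot f=f_t+u\cdot\na f .$$
Constants may always depend on $\mu,\lambda,\gamma,\alpha,p_0$, and $\kappa$ denotes small positive constants. Of a \emph{global smooth solution} we require only that
\begin{equation}\label{class}
U\in C([0,T];H^2),\qquad u\in L^2(0,T;H^3)\qquad\hbox{for every }T<\infty .
\end{equation}
The compatibility condition at $t=0$ imposed in \cite{HHW} is then automatic.

\begin{thm}\label{main}
Let $(\rho,u)$ be a global smooth solution of (CNS) with $\rho_0\ge c>0$ and $\sup_{t\ge0}\|\rho(t)\|_{C^\alpha}\le M$ for some $\alpha\in(0,1)$. Let $U_0\in L^{p_0}\cap H^2$ with $p_0\in[1,2)$, and put $\beta=\beta(p_0)$. Then $K:=\sup_{t\ge0}\|\na u(t)\|_2$ is finite, and the following assertions hold with $C_*=C(\underline\rho,M,\|U_0\|_{L^{p_0}\cap H^2})$.
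\begin{enumerate}
\item {\bf(Lower bound)} There is $\underline\rho=\underline\rho(c,M,K,\|a_0\|_{H^1},\|u_0\|_{H^2})>0$ such that $\rho\ge\underline\rho$ for all time. The dependence on $K$ can be dropped if
\begin{equation}\label{visc}
-\tfrac74\mu<\lambda<2\mu .
\end{equation}
\item {\bf(Uniform regularity)}
$$\sup_{t\ge0}\|U(t)\|_{H^2}^2+\int_0^\infty\big(\|\na a\|_{H^1}^2+\|\na u\|_{H^2}^2\big)dt\le C(\underline\rho,M,\|U_0\|_{H^2}).$$
If $p_0\le\frac65$, then also $\int_0^\infty\|a\|_2^2\,dt\le C_*$.
\item {\bf(Decay)}
$$\|U(t)\|_{H^1}\le C(\underline\rho,M,\|a_0\|_{L^{p_0}\cap H^1},\|u_0\|_{L^{p_0}\cap H^2})(1+t)^{-\beta}.$$
\item {\bf(Critical norms and Lipschitz bound)}
$$\|U(t)\|_{\dot B^{1/2}_{2,1}}\le C_*(1+t)^{-\beta},\qquad
\|a(t)\|_{\dot B^{3/2}_{2,1}}\le C_*(1+t)^{-\beta/2},\qquad
\int_0^\infty\|\na u\|_\infty\,dt\le C_* .$$
\end{enumerate}
\end{thm}

Two remarks compare this statement with \cite[Theorem 1.1]{HHW}.

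\begin{rmk}
In \cite{HHW} it is assumed that $\lambda<2\mu$, and $\underline\rho$ depends on the solution in an unquantified way (Remark 1.1 there). The proof of Lemma 2.2 there discards a square multiplied by $\lambda+\mu$, so it also needs $\lambda\ge-\mu$. This range is contained in \eqref{visc}, where all our constants, including $\underline\rho$, depend only on $c$, $M$ and the norms of the data.

For all other viscosities our constants depend on the solution through the single number $K$. They take the form $C(\underline\rho,\dots)$ because we choose $\underline\rho\le(1+K)^{-1}$. Outside \eqref{visc} we do not claim that $\inf\rho$ controls $K$.
\end{rmk}

\begin{rmk}\label{r:L2}
The arXiv statement of \cite[Theorem 1.1]{HHW} has $\int_0^\infty\|a\|_{H^2}^2dt$ in (2) for every $p_0$. This integral can be infinite when $p_0>\frac65$, as Remark \ref{r:counter} shows, so the restriction in (2) is necessary. The theorem is quoted with $\|\na a\|_{H^1}$ in \cite{GWY}.
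\end{rmk}

\subsection{Organization of the paper}
Section 2 contains the proof. The appendix lists the textbook inequalities that it uses.

\section{Global dynamics of large solutions}
The hypotheses of Theorem \ref{main} are in force throughout.

\subsection{Uniform-in-time bounds}
Set
$$D_0=\|\na u\|_2,\qquad D_1=\|\sqrt\rho\,\dot u\|_2,\qquad D_2=\|\na\dot u\|_2,\qquad F=\nu\dv u-q .$$
Let $(\na u)_{ij}=\pa_ju^i$, and for a matrix $X$ let $\sigma(X)=\mu X+(\lambda+\mu)(\tr X)I$. The momentum equation reads
\begin{equation}\label{mom}
\rho\dot u=\dv\big(\sigma(\na u)-qI\big)=\na F-\mu\curl\curl u .
\end{equation}
With $\mu_*=\min\{\mu,\nu\}$, every $w\in H^1$ satisfies
\begin{equation}\label{coer}
\int\sigma(\na w):\na w=\mu\|\curl w\|_2^2+\nu\|\dv w\|_2^2\ge\mu_*\|\na w\|_2^2 .
\end{equation}
Until the end of Proposition \ref{p:first}, constants depend only on $M$, $\|a_0\|_2$ and $\|u_0\|_{H^1}$.

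Define $H$ by $H''(\rho)=\gamma\rho^{\gamma-2}$ and $H(1)=H'(1)=0$. Then $\rho H'-H=q$, so
\begin{equation}\label{H}
\frac d{dt}\int H(\rho)=-\int q\dv u .
\end{equation}
The functions $H$, $a^2$ and $q^2$ are comparable for $0\le\rho\le M$. Testing \eqref{mom} with $u$ and adding \eqref{H} gives the energy bound. Since $q$ is bounded, we may write it as
\begin{equation}\label{energy}
\|\sqrt\rho\,u(t)\|_2+\|q(t)\|_{L^2\cap L^\infty}+\int_0^\infty D_0^2\,d\tau\le C .
\end{equation}

The next lemma is the only place where the H\"older continuity of $\rho$ is used.

\begin{lem}
For $2\le r\le6$ and $\delta>0$,
\begin{gather}
\|\na F\|_r\le C\|\rho\dot u\|_r,\qquad \|\na^2u\|_r\le C(\|\rho\dot u\|_r+\|\na q\|_r),\label{ell1}\\
\|\na^2F\|_2\le C\|\na(\rho\dot u)\|_2,\qquad \|\na^3u\|_2\le C(\|\na(\rho\dot u)\|_2+\|\na^2q\|_2),\label{ell2}\\
\|\na u\|_6\le C(1+D_1),\qquad \|F\|_\infty^2\le CD_1D_2,\label{ell3}\\
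\|\na u\|_\infty\le C\big(\delta^\alpha+\delta^{-3/2}D_0+\sqrt{D_1D_2}\,\big).\label{lip0}
\end{gather}
\end{lem}

\begin{proof}
Write $\na u=G+Q$ with $Q=\nu^{-1}\na^2\Delta^{-1}q$. Then $F=\nu\tr G$, and \eqref{mom} gives $\na G=\na^2\cL^{-1}(\rho\dot u)$. Lemma \ref{l:CZ} yields \eqref{ell1}, \eqref{ell2} and $\|Q\|_6+[Q]_\alpha\le C$. Together with Lemma \ref{l:Sob} it also yields $\|G\|_6\le CD_1$ and $\|\na G\|_6\le CD_2$, hence $\|G\|_\infty^2\le CD_1D_2$. This proves \eqref{ell3}.

The mean of $\na u$ over the ball $B(x,\delta)$ has size at most $C\delta^{-3/2}D_0$. It differs from $\na u(x)$ by at most $2\|G\|_\infty+[Q]_\alpha\delta^\alpha$. This proves \eqref{lip0}.
\end{proof}

\subsubsection{Estimates for the velocity}
\begin{prop}\label{p:first}
We have $K<\infty$ and $\int_0^\infty D_1^2\,dt\le C(1+K^4)$. Under \eqref{visc}, $K\le C$.
\end{prop}

\begin{proof}
{\it Step 1: Testing with $u_t$.} Since $\nu\dv u_t=F_t+q_t$, the last form of \eqref{mom} gives
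$$\frac d{dt}\Big(\frac1{2\nu}\|F\|_2^2+\frac\mu2\|\curl u\|_2^2\Big)+D_1^2=\int\rho\dot u\cdot(u\cdot\na u)-\frac1\nu\int Fq_t .$$
We have $q_t=-\dv(qu)-(\gamma-1)q\dv u-\gamma\dv u$. Using \eqref{H}, we find
$$-\int Fq_t=\int q\big((\gamma-1)F\dv u-u\cdot\na F\big)+\gamma\nu\|\dv u\|_2^2+\gamma\frac d{dt}\int H .$$
The first integral on the right is at most $C\|q\|_3(\|F\|_6D_0+\|u\|_6\|\na F\|_2)\le CD_0D_1$. By \eqref{energy}, we can fix $C_0$ so that
$$\Phi=C_0+\frac1{2\nu}\|F\|_2^2+\frac\mu2\|\curl u\|_2^2-\frac\gamma\nu\int H$$
is comparable to $1+D_0^2$. We have shown that
\begin{equation}\label{Phi}
\Phi'+\tfrac12D_1^2\le CD_0^2+C\|u\cdot\na u\|_2^2 .
\end{equation}

{\it Step 2: Finiteness of $K$.} By \eqref{ell3}, $\|u\cdot\na u\|_2^2\le\|u\|_6^2\|\na u\|_2\|\na u\|_6\le CD_0^3(1+D_1)$. Hence
\begin{equation}\label{Phi2}
\Phi'+\tfrac14D_1^2\le C(D_0^2+D_0^6)\le C_1D_0^2\Phi^2,
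\end{equation}
and $(1/\Phi)'\ge-C_1D_0^2$. Since $D_0\in L^2(0,\infty)$, there are arbitrarily large $T$ with $D_0(T)\le1$, and so with $\Phi(T)\le C_2$. Choose one for which $C_1\int_T^\infty D_0^2\le1/(2C_2)$. Then $\Phi\le2C_2$ on $[T,\infty)$, and $K<\infty$ by \eqref{class}. Integrating the first inequality in \eqref{Phi2} gives the bound for $D_1$.

{\it Step 3: A bound for $K$ under \eqref{visc}.} Let $w=|u|u$ and $W=u\otimes\na|u|$. Then $|u|\na u=\na w-W$ and $\na(|u|^2u)=|u|(\na w+W)$. As $\sigma(X):Y$ is symmetric in $X$ and $Y$,
$$\sigma(\na u):\na(|u|^2u)=\sigma(\na w):\na w-\sigma(W):W .$$
The matrix $W$ has rank at most one, so $|\tr W|\le|W|$ and $\sigma(W):W\le\max\{\mu,\nu\}|W|^2$. Moreover
$$|\na w|^2=|u|^2|\na u|^2+3|W|^2\ge4|W|^2 .$$
Condition \eqref{visc} says exactly that $\kappa:=\mu_*-\frac14\max\{\mu,\nu\}>0$. Testing \eqref{mom} with $|u|^2u$ and using \eqref{coer}, we obtain
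$$\frac14\frac d{dt}\int\rho|u|^4+\kappa\big\||u||\na u|\big\|_2^2\le C\|q\|_3\|u\|_6\big\||u||\na u|\big\|_2\le\frac\kappa2\big\||u||\na u|\big\|_2^2+CD_0^2 .$$
Thus the right side of \eqref{Phi} has integral at most $C$ over $(0,\infty)$, and $K\le C$.
\end{proof}

From now on constants may also depend on upper bounds for $1/c$, $K$, $\|a_0\|_{H^1}$ and $\|u_0\|_{H^2}$. Any further dependence will be stated.

\begin{prop}\label{p:second}
We have $\sup_{t\ge0}D_1^2+\int_0^\infty D_2^2\,dt\le C$. Furthermore,
\begin{equation}\label{slave}
(D_1^2)'+D_1^2\le C\|U\|_2^2,\qquad D_0^2\le C(D_1+\|U\|_2)\|U\|_2 .
\end{equation}
\end{prop}

\begin{proof}
The operator $\mathcal Df=f_t+\dv(fu)$ satisfies $\mathcal D(\rho f)=\rho\dot f$ and $\mathcal D\pa_jf=\pa_j\mathcal Df-\pa_k(f\pa_ju^k)$. Applying it to \eqref{mom}, with $\Sigma=\sigma(\na u)-qI$, we get
$$\rho\ddot u^i=\pa_j\big(\dot\Sigma_{ij}+\Sigma_{ij}\dv u-\Sigma_{ik}\pa_ku^j\big),\qquad
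\dot\Sigma=\sigma\big(\na\dot u-(\na u)^2\big)+\gamma\rho^\gamma(\dv u)I .$$
In other words,
\begin{equation}\label{ddot}
\rho\ddot u=\cL\dot u+\dv Z,\qquad |Z|\le C(|\na u|+|\na u|^2).
\end{equation}
By \eqref{lip0} with $\delta=1$ and $D_0\le K$, we have $\|Z\|_2^2\le C(D_0^2+D_1D_2)$. Testing \eqref{ddot} with $\dot u$ therefore gives
\begin{equation}\label{hoff2}
(D_1^2)'+\tfrac12\mu_*D_2^2\le C(D_0^2+D_1^2).
\end{equation}
The right side is integrable, and $D_1(0)^2\le c^{-1}\|\cL u_0-\na\rho_0^\gamma\|_2^2\le C$. This proves the first claim.

Testing \eqref{mom} with $u$ gives $\mu_*D_0^2\le CD_1\|u\|_2+C\|a\|_2D_0$, which implies the second inequality in \eqref{slave}. Testing it with $\dot u$ gives $D_1^2\le C(D_0+\|a\|_2)D_2$. Hence, for every $\varepsilon>0$,
$$D_0^2+D_1^2\le\varepsilon D_2^2+C_\varepsilon(D_0^2+\|U\|_2^2)\le\varepsilon D_2^2+\tfrac12D_1^2+C'_\varepsilon\|U\|_2^2 .$$
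Absorb $\frac12D_1^2$ on the left. Then add $D_1^2$ to both sides of \eqref{hoff2} and take $\varepsilon$ small to obtain the first inequality in \eqref{slave}.
\end{proof}

\subsubsection{Estimates for the density}
The function $\ell=\log\rho$ solves
\begin{equation}\label{log}
\nu\dot\ell+(e^{\gamma\ell}-1)=-F .
\end{equation}
We use this equation and its first two derivatives in turn.

\begin{prop}\label{p:density}
Assertion (1) and the displayed estimate in assertion (2) of Theorem \ref{main} hold. For $2\le r\le6$,
\begin{equation}\label{grad}
\|\na a(t)\|_r\le Ce^{-\kappa t}\|\na a_0\|_r+C\int_0^te^{-\kappa(t-\tau)}\|\rho\dot u(\tau)\|_r\,d\tau .
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: The lower bound.} Follow a particle path. Whenever $\ell\le-1$, we have $e^{\gamma\ell}-1\le-\frac12$, so $-\nu\dot\ell\le|F|-\frac12\le\frac12F^2$. Therefore
$$-\ell\le\max\{1,-\log c\}+\frac1{2\nu}\int_0^\infty\|F\|_\infty^2\,dt\le C_3,$$
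by \eqref{ell3} and Propositions \ref{p:first} and \ref{p:second}. Take $\underline\rho=\min\{e^{-C_3},c,(1+K)^{-1}\}$, with $K$ replaced by its bound from Proposition \ref{p:first} when \eqref{visc} holds. This proves (1). Since $1/\underline\rho$ bounds both $1/c$ and $K$, dependence on these two numbers is now dependence on $\underline\rho$.

{\it Step 2: A damped transport estimate.} Put $k=\gamma\rho^\gamma/\nu$, so that $k\ge2\kappa>0$. Suppose that a tensor field $z$ satisfies
\begin{equation}\label{tr1}
|\dot z+kz|\le C|\na u||z|+g .
\end{equation}
Testing with $|z|^{r-2}z$ gives $\frac d{dt}\|z\|_r+2\kappa\|z\|_r\le C\|\na u\|_\infty\|z\|_r+\|g\|_r$. By \eqref{lip0} with $\delta$ small and Young's inequality,
$$C\|\na u\|_\infty\le\kappa+C'(D_0^2+D_1^2+D_2^2).$$
The last term is integrable on $(0,\infty)$, so Gronwall's lemma gives
\begin{equation}\label{tr2}
\|z(t)\|_r\le Ce^{-\kappa t}\|z(0)\|_r+C\int_0^te^{-\kappa(t-\tau)}\|g(\tau)\|_r\,d\tau .
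\end{equation}
In particular, $\|z\|_r$ is bounded in $L^2\cap L^\infty(0,\infty)$ by $\|z(0)\|_r$ and the $L^2(0,\infty)$ norm of $\|g\|_r$.

Differentiating \eqref{log} shows that $z=\na\ell$ satisfies \eqref{tr1} with $g=|\na F|/\nu$. Since $|\na\ell|$, $|\na a|$ and $|\na q|$ are comparable, \eqref{tr2} and \eqref{ell1} give \eqref{grad}.

{\it Step 3: Second derivatives.} In this step constants also depend on $\|a_0\|_{H^2}$. For $2\le r\le6$ we have $\|\rho\dot u\|_r\le C(D_1+D_2)$, so \eqref{grad} bounds $\|\na a\|_r$ in $L^2\cap L^\infty(0,\infty)$. Consequently
$$\|\na(\rho\dot u)\|_2\le\|\na a\|_3\|\dot u\|_6+MD_2\le CD_2 .$$
Differentiating \eqref{log} twice shows that $z=\na^2\ell$ satisfies \eqref{tr1} with
$$g=C\big(|\na a|^2+|\na^2u||\na a|+|\na^2F|\big).$$
By \eqref{ell1} and \eqref{ell2},
$$\|g\|_2\le C\|\na a\|_3\big(\|\na a\|_6+\|\na^2u\|_6\big)+CD_2\le C(\|\na a\|_6+D_2).$$
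Hence $\|\na^2\ell\|_2$ is bounded in $L^2\cap L^\infty(0,\infty)$. So are $\|\na^2a\|_2$ and $\|\na^2q\|_2$, since both are at most $C(\|\na^2\ell\|_2+\|\na a\|_4^2)$. The required bounds for $\na^2u$ and $\na^3u$ now follow from \eqref{ell1} and \eqref{ell2}. The bound for $\|U\|_2$ follows from \eqref{energy} and Step 1.
\end{proof}

\subsection{Convergence to the equilibrium}
Let $V(t)=(b,v)(t)=S(t)V_0$ denote the solution of the linearized system
\begin{equation}\label{lin}
b_t+\dv v=0,\qquad v_t-\cL v+\gamma\na b=0 .
\end{equation}
Since $u_t=\rho\dot u-a\dot u-u\cdot\na u$, the system (CNS) gives
\begin{gather}
U(t)=S(t)U_0+\int_0^tS(t-\tau)N(\tau)\,d\tau,\label{duh}\\
N=-\big(a\dv u+u\cdot\na a,\ \ u\cdot\na u+a\dot u+\gamma(\rho^{\gamma-1}-1)\na a\big).\label{N}
\end{gather}
Put $h=\|\na U\|_2+\|\dot u\|_2$. By \eqref{N}, \eqref{energy}, Proposition \ref{p:first} and \eqref{grad} with $r=2$,
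\begin{equation}\label{N1}
\|N\|_1\le Ch\|U\|_2,\qquad\int_0^\infty h^2\,dt\le C .
\end{equation}
These constants do not involve $\|a_0\|_{H^2}$.

For $R\ge1$ let $P_R$ be the Fourier projection onto $\{|\xi|\le R\}$. Set $\cT V=(\na v,\ \cL v-\gamma\na b)$.

\begin{lem}\label{l:lin}
Let $1\le p\le2$ and $s\ge0$. Then
\begin{equation}\label{low}
\|P_RS(t)V_0\|_{\dot H^s}\le C(R,s)(1+t)^{-\beta(p)-s/2}\|V_0\|_p .
\end{equation}
If moreover $1-2\beta(p)<s<1$, then
\begin{equation}\label{L1}
\int_0^\infty\|\cT S(t)V_0\|_{\dot H^s}\,dt\le C(p,s)\|V_0\|_{L^p\cap H^1}.
\end{equation}
\end{lem}

\begin{proof}
In Fourier variables \eqref{lin} reads $\hat b_t=-i\xi\cdot\hat v$ and $\hat v_t=-A\hat v-i\gamma\xi\hat b$. Here $A=\mu|\xi|^2I+(\lambda+\mu)\xi\otimes\xi$ satisfies $A\ge\mu_*|\xi|^2I$ and $A\xi=\nu|\xi|^2\xi$. For $E=\gamma|\hat b|^2+|\hat v|^2$ and $J=\operatorname{Re}(i\hat b\,\xi\cdot\overline{\hat v})$ we find $E_t\le-2\mu_*|\xi|^2|\hat v|^2$ and
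$$J_t=|\xi\cdot\hat v|^2-\gamma|\xi|^2|\hat b|^2-\nu|\xi|^2J\le-\frac\gamma2|\xi|^2|\hat b|^2+C|\xi|^2(1+|\xi|^2)|\hat v|^2 .$$
For small $\varepsilon$, the quantity $E+\varepsilon J/(1+|\xi|^2)$ is comparable to $|\hat V|^2$, and its derivative is at most $-\kappa|\xi|^2(1+|\xi|^2)^{-1}|\hat V|^2$. Thus
\begin{equation}\label{point}
|\hat V(t,\xi)|\le C\exp\Big(-\frac{\kappa|\xi|^2t}{1+|\xi|^2}\Big)|\hat V_0(\xi)| .
\end{equation}
The H\"older and Hausdorff--Young inequalities now give \eqref{low}.

By \eqref{low}, the frequencies $|\xi|\le1$ contribute at most $C(1+t)^{-\beta(p)-(1+s)/2}\|V_0\|_p$ to the integrand of \eqref{L1}. This is integrable because $s>1-2\beta(p)$.

Let $|\xi|\ge1$. The function $\hat v_t$ solves $(\pa_t+A)\hat v_t=-\gamma\xi(\xi\cdot\hat v)$. Taking $\kappa\le\mu_*/2$ and using \eqref{point}, we get
\begin{align*}
|\hat v_t(t)|&\le C|\xi|^2\Big(e^{-\mu_*|\xi|^2t}+\int_0^te^{-\mu_*|\xi|^2(t-\tau)}e^{-\kappa\tau}d\tau\Big)|\hat V_0|\\
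&\le C\big(|\xi|^2e^{-\mu_*|\xi|^2t}+e^{-\kappa t}\big)|\hat V_0| .
\end{align*}
The equation for $\hat v$ gives $|\xi||\hat v|\le C(|\hat v_t|+|\hat b|)$, so $|\xi||\hat v|$ obeys the same bound. Since $\cT V=(\na v,v_t)$, we conclude, after decreasing $\kappa$, that
$$|\xi|^s|\widehat{\cT V}(t,\xi)|\le Ct^{-(1+s)/2}e^{-\kappa t}|\xi||\hat V_0(\xi)| .$$
The factor in $t$ is integrable because $s<1$.
\end{proof}

\begin{prop}\label{p:decay}
Assertion (3) of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
Constants now also depend on $\|U_0\|_{p_0}$. The function
$$m(t)=1+\sup_{0\le\tau\le t}(1+\tau)^\beta\|U(\tau)\|_2$$
is finite and nondecreasing. By \eqref{slave} and \eqref{conv}, first $D_1(t)$ and then $D_0(t)$ are at most $Cm(t)(1+t)^{-\beta}$. By \eqref{grad} with $r=2$, so is $\|\na a(t)\|_2$. Hence, for some $C_4\ge1$,
\begin{equation}\label{gradU}
\|\na U(t)\|_2\le C_4m(t)(1+t)^{-\beta}.
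\end{equation}
Fix $R=2C_4$. Then $\|(I-P_R)U(t)\|_2\le R^{-1}\|\na U(t)\|_2\le\frac12m(t)(1+t)^{-\beta}$. On the other hand, \eqref{duh}, \eqref{N1} and \eqref{low} give
\begin{align*}
\|P_RU(t)\|_2&\le C(1+t)^{-\beta}+C\int_0^t(1+t-\tau)^{-\frac34}(1+\tau)^{-\beta}h(\tau)m(\tau)\,d\tau\\
&\le C(1+t)^{-\beta}\Big[1+\Big(\int_0^th^2m^2\,d\tau\Big)^{\frac12}\Big].
\end{align*}
The second line uses the Cauchy--Schwarz inequality and \eqref{conv} with $\theta=2\beta\le\frac32$. Add the two frequency ranges, take the supremum in time and absorb $\frac12m(t)$. The result is
$$m(t)^2\le C+C\int_0^th^2m^2\,d\tau .$$
Gronwall's lemma and \eqref{N1} give $m\le C$, and \eqref{gradU} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
One more estimate is needed.

\begin{prop}\label{p:lip}
We have $\int_0^\infty\|\na u\|_\infty\,dt\le C_*$.
\end{prop}

\begin{proof}
Each component of \eqref{N} is a linear combination of products $\phi\psi$. Here $\phi$ is $a$, $\rho^{\gamma-1}-1$ or a component of $u$, and $\psi$ is a component of $\na U$ or $\dot u$. By H\"older's inequality and Lemma \ref{l:Sob},
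$$\|\phi\psi\|_{L^{3/2}\cap H^1}\le C\big(\|\phi\|_6+\|\phi\|_\infty+\|\na\phi\|_3\big)\|\psi\|_{H^1}\le C\big(\|\na U\|_{H^1}^2+D_1^2+D_2^2\big).$$
By Propositions \ref{p:first}--\ref{p:density}, each such product is therefore bounded in $L^1(0,\infty;L^{3/2}\cap H^1)$.

Take $p=\max\{p_0,\frac32\}$, $s=1-\beta(p)\in[\frac34,1)$ and $r=6/(3-2s)\in[4,6)$, so that $\dot H^s\subset L^r$. Then \eqref{duh}, \eqref{L1} and Fubini's theorem give
$$\int_0^\infty\big(\|\na u\|_r+\|\cL u-\gamma\na a\|_r\big)dt\le C\|U_0\|_{L^p\cap H^1}+C\int_0^\infty\|N\|_{L^p\cap H^1}\,dt\le C_* .$$
The field $\rho\dot u$ differs from $\cL u-\gamma\na a$ by $\gamma(\rho^{\gamma-1}-1)\na a$, which consists of products of the kind above. As $H^1\subset L^r$, it follows that $\rho\dot u$ is bounded in $L^1(0,\infty;L^r)$. The same is then true of $\na a$ by \eqref{grad}, and of $\na^2u$ by \eqref{ell1}. Thus $\na u$ is bounded in $L^1(0,\infty;W^{1,r})$, and $W^{1,r}\subset L^\infty$ because $r>3$.
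\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{p:first}--\ref{p:lip} give everything except the two Besov estimates and the bound for $\int_0^\infty\|a\|_2^2dt$. The Besov estimates follow from (3), the $H^2$ bound and \eqref{besov}.

Suppose that $\beta>\frac13$. Then $\|U\|_2\in L^3(0,\infty)$ by (3), so $\|N\|_1\in L^{6/5}(0,\infty)$ by \eqref{N1}. Since $(1+t)^{-3/4}\in L^{3/2}(0,\infty)$, Young's inequality and \eqref{low} bound the image under $P_1$ of the integral in \eqref{duh} in $L^2(0,\infty;L^2)$. Also $\|(I-P_1)U\|_2\le h$. Hence
\begin{equation}\label{diff}
\int_0^\infty\|U(t)-P_1S(t)U_0\|_2^2\,dt\le C_*\qquad\hbox{if }\beta>\tfrac13 .
\end{equation}
If $p_0\le\frac65$, then $\beta\ge\frac12$. Moreover, \eqref{point} and the dual Sobolev inequality give
$$\int_0^\infty\|P_1S(t)U_0\|_2^2\,dt\le C\int|\xi|^{-2}|\hat U_0|^2\,d\xi\le C\|U_0\|_{6/5}^2 .$$
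Together with \eqref{diff}, this finishes the proof.
\end{proof}

\begin{rmk}\label{r:counter}
Here is the example announced in Remark \ref{r:L2}. Take $\mu=1$, $\lambda=0$, $u_0=0$ and $a_0=\varepsilon(1+|x|^2)^{-5/4}$. Data that are small in $H^3$ generate a global solution that stays bounded in $H^3$ \cite{MN}. So for small $\varepsilon>0$, Theorem \ref{main} applies with every $p_0\in(\frac65,2)$, and \eqref{diff} holds.

The first component $b$ of $S(t)U_0$ solves $\hat b_{tt}+\nu|\xi|^2\hat b_t+\gamma|\xi|^2\hat b=0$ with $\hat b_t(0)=0$. Multiplying by the conjugates of $\hat b_t$ and $\hat b$ and integrating in time gives
$$\gamma|\xi|^2\int_0^\infty|\hat b|^2dt\ge\int_0^\infty|\hat b_t|^2dt=\frac\gamma{2\nu}|\hat a_0|^2 .$$
The integral $\int|\xi|^{-2}|\hat a_0|^2d\xi$ is a positive multiple of $\iint a_0(x)a_0(y)|x-y|^{-1}dxdy$. It diverges, because every large dyadic shell contributes at least a fixed amount to the double integral. Since $a_0\in L^2$, the divergence comes from $|\xi|\le1$. Thus $P_1b\notin L^2(0,\infty;L^2)$, and \eqref{diff} gives $\int_0^\infty\|a\|_2^2dt=\infty$.
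\end{rmk}

\section{Appendix}
\subsection{Standard inequalities}
The following facts can be found in \cite[Chapters 1 and 2]{BCD} and \cite{Stein}.

\begin{lem}\label{l:CZ}
Let $\mathcal M$ be a Fourier multiplier whose symbol is smooth away from the origin and homogeneous of degree zero. Then $\mathcal M$ is bounded on $L^r$ for $1<r<\infty$. Moreover $[\mathcal Mf]_\alpha\le C[f]_\alpha$ for $f\in L^2\cap C^\alpha$ and $0<\alpha<1$.
\end{lem}

\begin{lem}\label{l:Sob}
For $f\in L^2(\R^3)$, $0\le s\le1$ and $r>3$,
$$\|f\|_{6/(3-2s)}\le C\|f\|_{\dot H^s},\qquad\|f\|_\infty^2\le C\|f\|_6\|\na f\|_6,\qquad\|f\|_\infty\le C\|f\|_{W^{1,r}},$$
and
\begin{equation}\label{besov}
\|f\|_{\dot B^{1/2}_{2,1}}^2\le C\|f\|_2\|\na f\|_2,\qquad\|f\|_{\dot B^{3/2}_{2,1}}^2\le C\|\na f\|_2\|\na^2f\|_2 .
\end{equation}
\end{lem}

Splitting the integral at $t/2$ shows that, for $0\le\theta\le\frac32$,
\begin{equation}\label{conv}
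\int_0^t\big(e^{-\kappa(t-\tau)}+(1+t-\tau)^{-\frac32}\big)(1+\tau)^{-\theta}d\tau\le C(1+t)^{-\theta}.
\end{equation}

\subsection{Validity of the computations}
Under \eqref{class} we have $\na u\in L^1(0,T;L^\infty)$. So $u$ has a Lipschitz flow, and $\rho$ stays away from zero on $[0,T]$. The equations then give $\rho_t\in C([0,T];H^1)$ and $u_t,\dot u\in C([0,T];L^2)\cap L^2(0,T;H^1)$. This justifies directly all but two of the computations above.

First, \eqref{ddot} holds in $L^2(0,T;H^{-1})$. It may be tested with $\dot u$ by applying to $z=\sqrt\rho\,\dot u$ the identity $\frac d{dt}\|z\|_2^2=2\langle z_t,z\rangle$, which is valid when $z\in L^2(0,T;H^1)$ and $z_t\in L^2(0,T;H^{-1})$. Second, \eqref{tr2} is obtained by mollifying $z$ in space. The commutator of the mollifier with $u\cdot\na$ tends to zero in $L^1(0,T;L^r)$ by Friedrichs' lemma.

\end{document}
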